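# A short proof of Ma's theorem on weakly coupled wave–Klein–Gordon systems in two space dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Y. Ma's small data global existence theorem for weakly coupled quasilinear wave–Klein–Gordon systems in $\mathbb R^{1+2}$. It uses one energy estimate, the flat conformal energy, and one integration by parts along rays. It needs one derivative fewer than the original proof, and gives the linear rate $t^{-1/2}$ for the wave component near the light cone.

## 1. Introduction

Let $\Box=\partial_t^2-\Delta$, $r=|x|$ and $c>0$. We consider

$$
\begin{aligned}
\Box u={}&(P_1^{\alpha\beta\gamma}\partial_\gamma u+P_2^{\alpha\beta}u+P_3^{\alpha\beta\gamma}\partial_\gamma v+P_4^{\alpha\beta}v)\,\partial_\alpha\partial_\beta u\\
&+(A_1^{\alpha\beta}\partial_\beta u+A_3^{\alpha\beta}\partial_\beta v+A_4^\alpha v)\,\partial_\alpha u,\\[2pt]
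(\Box+c^2)v={}&(P_5^{\alpha\beta\gamma}\partial_\gamma u+P_7^{\alpha\beta\gamma}\partial_\gamma v+P_8^{\alpha\beta}v)\,\partial_\alpha\partial_\beta v\\
&+(A_5^{\alpha\beta}\partial_\beta u+A_6^\alpha u+A_7^{\alpha\beta}\partial_\beta v+A_8^\alpha v)\,\partial_\alpha u\\
&+B_3^{\alpha\beta}\partial_\alpha v\,\partial_\beta v+B_4^\alpha v\,\partial_\alpha v+K_2v^2,
\end{aligned}\tag{1}
$$

with $(u,\partial_tu,v,\partial_tv)=(u_0,u_1,v_0,v_1)$ at $t=2$. All coefficients except $A_6$ are constant. We may take the $P_i$ symmetric in $\alpha,\beta$. The hypotheses are those of [M1]:

* $P_1,P_2,P_3,P_5,A_1,A_3,A_5,A_7$ are *null*: the associated polynomials in $\xi$ vanish when $\xi_0^2=\xi_1^2+\xi_2^2$.
* $A_6^\alpha\partial_\alpha$ is a linear combination of $(1-r^2/t^2)\partial_t$, $\ \partial_a+(x^a/t)\partial_t$ and $\partial_t+(x^a/t)\partial_a$. The coefficients are *of degree zero*, that is, smooth functions of $x/t$ with all derivatives bounded on the open unit disc.

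**Theorem.** *There is $\varepsilon_0>0$, depending only on the system, with the following property. If the data are supported in $\{r<1\}$ and*

$$\|u_0\|_{H^{15}}+\|v_0\|_{H^{15}}+\|u_1\|_{H^{14}}+\|v_1\|_{H^{14}}\le\varepsilon\le\varepsilon_0,$$

*then the solution of (1) exists for all $t\ge2$. For every $\kappa>0$ it satisfies*

$$|u|+(1+|t-r|)\,|\partial u|\le C_\kappa\,\varepsilon\, t^{-1/2}(1+|t-r|)^{-1/2+\kappa},\qquad |v|\le C\varepsilon\, t^{-1}.\tag{2}$$

### Previous results

Ma [M1, Theorem 1.1] obtained global existence for data small in $H^{N+1}\times H^N$ with $N\ge15$. His decay rate for the wave component in (2) is $t^{-1/2+\kappa/2}(1+|t-r|)^{-1/2+\kappa/2}$. The solution vanishes for $r>t-1$, so the theorem above contains his.

Other two-dimensional wave–Klein–Gordon models, some with stronger couplings or non-compact data, are treated in [St, D1, M2, DW, Z]. I know of no proof for the full system (1) other than that of [M1].

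*A remark on the hypotheses.* Weak coupling is defined in [M1] as the absence of the terms $B_1\partial v\partial v$, $B_2v\partial v$ and $K_1v^2$ from the wave equation. The displayed hypothesis of Theorem 1.1 there lists only $B_1=B_2=0$, but $K_1=0$ is used in its proof and cannot be dropped. Indeed, let $v$ be a free Klein–Gordon solution with $v_0\ne0$ and $v_1=0$, and let $\Box u=v^2$ with zero data. Poisson's formula gives

$$u(t,0)\ge\frac1{2\pi t}\int_2^{t/2}\|v(\tau)\|_{L^2}^2\,d\tau .$$

By Plancherel and Riemann–Lebesgue, $\|v(\tau)\|_{L^2}^2\to\frac12\|v_0\|_{L^2}^2$. So $u$ does not decay.

### What is new

The main contribution is the proof, which dispenses with the three longest parts of [M1].

1. **There is no normal form transformation or modified energy for $v$** (compare [M1, §§3, 6, 7.2]). Along rays, the self-interactions of $v$ oscillate, and one integration by parts bounds their effect.
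2. **There is no conformal energy on a curved background** (compare [M1, §§2.3, 5.3]). The null condition forces the $P_2$ term to equal $\lambda u\Box u$. After a constant-coefficient quadratic correction of $u$, the flat identity suffices.
3. **There is no commutator calculus in hyperboloidal frames** (compare [M1, §5.4 and Appendix]). One pointwise inequality covers all the null forms, and the nonlinear estimates reduce to a five-line table.

The only bootstrap assumption is pointwise decay. We also put a small negative power of $t-r$ in the energy of $v$. This absorbs the term $A_6^\alpha u\,\partial_\alpha u$ at top order, where the decay of $u$ alone is too weak for Gronwall's inequality.

The individual tools are known. Hyperboloids and the equation along rays go back to Klainerman [Kl]; see also [H, LM]. The non-resonance of quadratic Klein–Gordon terms was exploited in [Sh, DFX]. The weight is a variant of Alinhac's ghost weight [A], used on hyperboloids in [D2, DW]. The conformal energy on hyperboloids is from [MH, W], and the pointwise bound for $M\phi$ in Lemma 3 is Wong's [W]. Quadratic corrections for mixed terms appear in [Ka, Z]. Apart from standard local theory, we prove everything we use.

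## 2. Notation and three linear lemmas

All unknowns are supported in $\mathcal K=\{t\ge r+1\}$. Put

$$s=\sqrt{t^2-r^2},\qquad \rho=s/t,\qquad q=s^2/t=\rho s=\rho^2t .$$

In $\mathcal K$ we have

$$t-r\le q\le2(t-r),\qquad 1\le q\le s\le t\le s^2 .$$

Let $\Sigma_s$ be the hyperboloid $t=\sqrt{s^2+r^2}$, and let $\|\phi\|_{\Sigma_s}^2=\int_{\Sigma_s}|\phi|^2dx$. On $\Sigma_s$ we have $r\,dr=t\,dt$, so for $f\ge0$

$$\int_{\Sigma_s\cap\mathcal K}f(q)\,\frac{dx}{t^2}\le2\pi\int_1^sf(q)\,\frac{dq}q.\tag{3}$$

Let $L_a=x^a\partial_t+t\partial_a$. We write $Z^I$ for a word of length $|I|$ in $\partial_0,\partial_1,\partial_2,L_1,L_2$. These fields commute with $\Box$, and each $[Z,\partial_\alpha]$ is a constant combination of the $\partial_\beta$. Set

$$|\phi|_k=\sum_{|I|\le k}|Z^I\phi|,\qquad |D\phi|=q|\partial\phi|+|L\phi|,\qquad |D\phi|_k=\sum_{|I|\le k}|DZ^I\phi| .$$

Thus $|Z\phi|\le|D\phi|\lesssim q|\phi|_1$. Finally,

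$$\partial_\alpha=\omega_\alpha\partial_t+\bar\partial_\alpha,\qquad\text{where}\quad\omega=(1,-x/t),\quad\bar\partial_0=0,\quad\bar\partial_a=t^{-1}L_a.\tag{4}$$

The $\bar\partial_a$ are the $x$-derivatives at fixed $s$. The covector $\omega$ lies within $1-r/t\le\rho^2$ of a null covector. Hence **a null form evaluated on $\omega$ is $O(\rho^2)$.**

**Lemma 1.** *The following hold in $\mathcal K$.*

(a) *For null forms $A$ and $P$,*
$$|A^{\alpha\beta}\partial_\alpha\phi\,\partial_\beta\psi|\lesssim s^{-2}|D\phi||D\psi|,\qquad |P^{\alpha\beta\gamma}\partial_\gamma\phi\,\partial_\alpha\partial_\beta\psi|\lesssim s^{-2}|D\phi||D\partial\psi| .$$

(b) $|D\partial\phi|\lesssim|\partial\phi|_1+t|\Box\phi|$.

(c) $|A_6^\alpha\partial_\alpha\phi|_k\lesssim t^{-1}|D\phi|_k$.

(d) $\sup_{\Sigma_s}t|\phi|\lesssim\sum_{|J|\le2}\|L^J\phi\|_{\Sigma_s}$.

*Proof.* By (4),

$$\partial_\alpha\phi=\omega_\alpha\partial_t\phi+O(t^{-1}|L\phi|),\qquad\partial_\alpha\partial_\beta\phi=\omega_\alpha\omega_\beta\partial_t^2\phi+O(t^{-1}|L\partial\phi|).$$

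Since $\rho^2=q^2/s^2$ and $t^{-1}=q/s^2$, this gives (a). The trace of the second formula is $t\Box\phi=q\partial_t^2\phi+O(|L\partial\phi|)$, which gives (b).

For (c), note that $\partial_t+(x^a/t)\partial_a=\rho^2\partial_t+(x^a/t)\bar\partial_a$. So $A_6^\alpha\partial_\alpha$ is a combination of $\rho^2\partial_t$ and $t^{-1}L_a$ with coefficients of degree zero. Such coefficients have bounded $Z$-derivatives, and $|t^{-1}|_k\lesssim t^{-1}$. Also $L_a\rho^2=-2(x^a/t)\rho^2$, and $t\partial_\alpha\rho^2$ is of degree zero. Hence $|\rho^2|_k\lesssim\rho^2+t^{-1}\lesssim q/t$, and Leibniz's rule gives (c).

For (d), fix $(t_0,x_0)\in\Sigma_s$. On the part of $\Sigma_s$ where $|x-x_0|\le t_0/2$ we have $t\simeq t_0$ and $t|\bar\partial\phi|+t^2|\bar\partial^2\phi|\lesssim|L\phi|+|L^2\phi|$. Rescale this disc to unit size and use $H^2\subset L^\infty$. ∎

For $m\in\{0,c\}$ put

$$e_m[\phi]=\rho|\partial\phi|+|\bar\partial\phi|+m|\phi| .$$

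Note that $|D\phi|\le t\,e_m[\phi]$.

**Lemma 2 (energy).** *Let $(\Box+m^2-h^{\alpha\beta}\partial_\alpha\partial_\beta)\phi=f$, with $h$ symmetric. Suppose that, for a sufficiently small $\eta$,*

$$|h|_1\lesssim\eta/s,\qquad|h(\omega,\omega)|+|(\partial_th)(\omega,\omega)|\lesssim\eta/t.\tag{5}$$

*Then for $0\le\gamma\le1$ the quantity $\mathcal E(s)=\|q^{-\gamma}e_m[\phi]\|_{\Sigma_s}$ satisfies*

$$\mathcal E(s)^2\lesssim\mathcal E(2)^2+\int_2^s\Big(\|q^{-\gamma}f\|_{\Sigma_\sigma}+\frac\eta\sigma\,\mathcal E(\sigma)\Big)\mathcal E(\sigma)\,d\sigma .$$

*Proof.* Write $e=e_m[\phi]$ and $g=\operatorname{diag}(1,-1,-1)-h$. Consider the current

$$J^\alpha=2g^{\alpha\beta}\partial_\beta\phi\,\partial_t\phi-\delta_0^\alpha\big(g(\partial\phi,\partial\phi)-m^2\phi^2\big).$$

We use (4), (5) and the inequality $t^{-1}|\partial\phi|^2+s^{-1}|\partial\phi||\bar\partial\phi|\lesssim e^2/q$. They give

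$$
\begin{aligned}
\omega_\alpha J^\alpha&=g(\omega,\omega)(\partial_t\phi)^2-g(\bar\partial\phi,\bar\partial\phi)+m^2\phi^2\\
&=\rho^2(\partial_t\phi)^2+|\bar\partial\phi|^2+m^2\phi^2+O(\eta e^2/q)\simeq e^2,\\[2pt]
\partial_\alpha J^\alpha&=2f\partial_t\phi-2(\partial_\alpha h^{\alpha\beta})\partial_\beta\phi\,\partial_t\phi+(\partial_th)(\partial\phi,\partial\phi)\\
&=2f\partial_t\phi+O(\eta e^2/q).
\end{aligned}
$$

Next, $\partial q=(1+r^2/t^2,-2x/t)$, so $J^\alpha\partial_\alpha q=2\omega_\alpha J^\alpha-\rho^2J^0$. When $h=0$ this is nonnegative, because $J^0\ge|(J^1,J^2)|$ and $\partial_tq\ge|\nabla_xq|$. The terms containing $h$ are again $O(\eta e^2/q)$. Therefore

$$\rho\,\partial_\alpha(q^{-2\gamma}J^\alpha)\le q^{-2\gamma}\big(2|f|e+C\eta e^2/s\big).$$

Integrate between $\Sigma_2$ and $\Sigma_s$. We have $dt\,dx=\rho\,ds\,dx$, and the flux through a hyperboloid is $\int q^{-2\gamma}\omega_\alpha J^\alpha dx$. The claim follows. ∎

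In the coordinates $(s,x)$ define

$$M=s\partial_s+2x^a\bar\partial_a+1=q\partial_t+2(x^a/t)L_a+1,$$

$$\mathcal C[\phi](s)^2=\|M\phi\|_{\Sigma_s}^2+\|\rho L\phi\|_{\Sigma_s}^2 .$$

By (4),

$$|M\phi|+|L\phi|+|\phi|\simeq|D\phi|+|\phi|.\tag{6}$$

**Lemma 3 (conformal energy).**

(a) $\displaystyle\mathcal C[\phi](s)\le\mathcal C[\phi](2)+\int_2^s\sigma\|\Box\phi\|_{\Sigma_\sigma}d\sigma$.

(b) *Let $0<\kappa<1$. If $\sum_{|J|\le3}\mathcal C[L^J\phi](s)\le As^\kappa$ for $2\le s\le s_1$, then $|\phi|+|D\phi|\lesssim_\kappa Aq^\kappa/s$ for $2\le s\le s_1$.*

*Proof.* (a) In the coordinates $(s,x)$ we have $s\Box=\partial_sM-s\sum_a\bar\partial_a^2$. Also $\bar\partial_aM=(M+2)\bar\partial_a$ and $s\bar\partial_a=\rho L_a$. Integration by parts in $x$ gives

$$\int_{\Sigma_s}s\,\Box\phi\,M\phi\,dx=\frac12\frac d{ds}\|M\phi\|_{\Sigma_s}^2+\frac{s^2}2\frac d{ds}\|\bar\partial\phi\|_{\Sigma_s}^2+s\|\bar\partial\phi\|_{\Sigma_s}^2=\frac12\frac d{ds}\mathcal C[\phi]^2 .$$

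Now use Cauchy–Schwarz.

(b) Let $\chi$ be $\phi$, $L_1\phi$ or $L_2\phi$. Since $[L_a,M]=\rho^2L_a$ and $|L\rho^2|\lesssim\rho^2$, Lemma 1(d) gives

$$|M\chi|\lesssim As^\kappa/t\le Aq^\kappa/s .$$

On the compact set $\Sigma_2\cap\mathcal K$, the Poincaré and Sobolev inequalities give $|\chi|\lesssim A$.

Fix a point $(s,x)$ of $\mathcal K$, and let $q$ denote the value there. Follow the curve $\sigma\mapsto(\sigma,\sigma^2x/s^2)$, $2\le\sigma\le s$, in the coordinates $(s,x)$. Along it, $\frac d{d\sigma}(\sigma\chi)=M\chi$. Moreover $\sigma^2/t=(\sigma^{-2}+|x|^2s^{-4})^{-1/2}$ increases with $\sigma$, so $1/t\le\min(1/\sigma,q/\sigma^2)$. Hence

$$s|\chi|\lesssim A+A\int_0^\infty\sigma^\kappa\min(1/\sigma,q/\sigma^2)\,d\sigma\lesssim_\kappa Aq^\kappa .$$

The claim follows from (6). ∎

## 3. The bootstrap assumption and the nonlinear terms

We use the following standard local theory ([H, Chapter VI], [LM]). The coefficient $A_6$ may be cut off outside a neighbourhood of $\mathcal K$.

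* For small $\varepsilon$ there is a unique solution for $2\le t\le3$, and it is supported in $\mathcal K$. This slab contains $\Sigma_2\cap\mathcal K$. The derivatives of order at most 15 are $O(\varepsilon)$ in $L^2$ on its time slices and on $\Sigma_2$.
* A solution on $2\le s<s_*$ continues past $s_*$, with support in $\mathcal K$, provided these derivatives stay bounded in $L^2(\Sigma_s)$ and the equations stay uniformly hyperbolic with $\Sigma_s\cap\mathcal K$ uniformly spacelike.
* Higher regularity persists.

Our bounds involve only the norms in the theorem, so by approximation we may assume that the data are smooth.

Fix $\delta=1/5$ and let $\varepsilon\le\eta\ll1$. **Assume that for $2\le s\le s_1$**

$$|u|+|Du|_8\le\eta\,q^\delta/s,\qquad|v|_8\le\eta/t.\tag{B}$$

We shall prove (B) with $C(\varepsilon+\eta^2)$ in place of $\eta$. Implicit constants do not depend on $\varepsilon$, $\eta$ or $s_1$.

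A quadratic polynomial vanishing on the light cone is a multiple of $\xi_0^2-\xi_1^2-\xi_2^2$. Thus $P_2^{\alpha\beta}\partial_\alpha\partial_\beta=\lambda\Box$, and (1) reads

$$(1-\lambda u)\Box u=F,\qquad(\Box+c^2)v=G,$$

where $F$ contains no $P_2$ term. Let $h_F^{\alpha\beta}$ and $h_G^{\alpha\beta}$ be the coefficients of $\partial_\alpha\partial_\beta u$ in $F$ and of $\partial_\alpha\partial_\beta v$ in $G$. From now on, put

$$e=\sum_{|I|\le14}\big(e_0[Z^Iu]+q^{-\delta}e_c[Z^Iv]\big).$$

In the rest of the paper, $\phi,\phi'$ denote factors of the form $Z^Ju$, and $\psi,\psi'$ denote factors of the form $Z^Jv$. The *length* of a factor is $|J|$. Factors of length at most 14 satisfy

$$|\partial\phi|\lesssim\frac e\rho,\qquad|D\phi|\lesssim te,\qquad|\psi|\lesssim q^\delta e,\qquad|\partial\psi|\lesssim\frac{q^\delta e}\rho,\qquad|D\psi|\lesssim tq^\delta e.\tag{7}$$

If the length is positive, then also $|\phi|\lesssim te$.

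Call $\phi$ *low* if its length is at most 8, and $\psi$ *low* if its length is at most 7. By (B), low factors satisfy

$$|\phi|+|D\phi|\lesssim\frac{\eta q^\delta}s,\qquad|\partial\phi|\lesssim\frac{\eta q^{\delta-1}}s,\qquad|\psi|_1\lesssim\frac\eta t,\qquad|D\psi|\lesssim\frac{\eta q}t.\tag{8}$$

For $|I|\le14$, expand $Z^IF$ and $Z^IG$ by Leibniz's rule. Commuting a field $Z$ through the derivatives of a constant-coefficient form produces another such form. This new form is null if the original one is, because Lorentz transformations preserve the light cone (compare [H, Lemma 6.6.5]).

By Lemma 1(a) and (c), every resulting term is bounded by one of the five products in the table below. The two lengths add up to at most $|I|+1\le15$, so at least one factor is low. Each length is at most $|I|$, except in the *principal terms* $h_F^{\alpha\beta}\partial_\alpha\partial_\beta Z^Iu$ and $h_G^{\alpha\beta}\partial_\alpha\partial_\beta Z^Iv$. There the factor $\partial Z^Iu$, respectively $\partial Z^Iv$, has length $|I|+1$.

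When both lengths are at most 14, multiplying (7) and (8) gives the following bounds.

$$
\begin{array}{c|c|c|c|c}
&\text{origin}&\text{product}&\text{one factor low}&\text{both low}\\\hline
\text{(i)}&P_1,A_1,A_5&s^{-2}|D\phi||D\phi'|&q^{\delta-1}\,\eta e/s&\eta^2q^{2\delta}/s^4\\
\text{(ii)}&P_3,A_3,P_5,A_7&s^{-2}|D\phi||D\psi|&(q^{2\delta-1}+\rho)\,\eta e/s&\eta^2q^{1+\delta}/(s^3t)\\
\text{(iii)}&P_4,A_4,A_8&|\partial\phi||\psi|&(q^{2\delta-1}+1)\,\eta e/s&\eta^2q^{\delta-1}/(st)\\
\text{(iv)}&A_6&t^{-1}|\phi||D\phi'|&q^\delta\,\eta e/s&\eta^2q^{2\delta}/(s^2t)\\
\text{(v)}&P_7,P_8,B_3,B_4,K_2&(|\psi|+|\partial\psi|)(|\psi'|+|\partial\psi'|)&q^\delta\,\eta e/s&\eta^2/t^2
\end{array}
$$

In rows (ii) and (iii), the first summand is for $\phi$ low and the second is for $\psi$ low.

Only rows (i)–(iii) occur in $F$. Hence

$$|Z^IF-h_F^{\alpha\beta}\partial_\alpha\partial_\beta Z^Iu|+q^{-\delta}|Z^IG-h_G^{\alpha\beta}\partial_\alpha\partial_\beta Z^Iv|\lesssim\frac{\eta e}s\qquad(|I|\le14).\tag{9}$$

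For $|I|\le13$ the table covers the principal terms too. All factors are low in $Z^IF$ when $|I|\le7$, and in $Z^IG$ when $|I|\le6$. Thus

$$|F|_{13}+q^{-\delta}|G|_{13}\lesssim\frac{\eta e}s,\qquad t|F|_7\lesssim\frac{\eta^2q^{\delta-1}}s,\qquad t|G|_6\lesssim\frac{\eta^2}s.\tag{10}$$

Finally, $\Box u=aF$ with $a=(1-\lambda u)^{-1}$. By (B), $|u|_9\lesssim\eta$. The chain rule then gives $|a|_9\lesssim1$, and $|Z^Ja|\lesssim te$ for $10\le|J|\le14$. Consider a product $Z^Ja\,Z^{J'}F$ with $|J|+|J'|\le14$ and $|J'|\le13$. Either $|J|\le9$ or $|J'|\le4$, and in both cases the product is $O(\eta e/s)$ by (10). Therefore

$$|(\Box-ah_F^{\alpha\beta}\partial_\alpha\partial_\beta)Z^Iu|\lesssim\frac{\eta e}s\quad(|I|\le14),\qquad|\Box u|_{13}\lesssim\frac{\eta e}s,\qquad t|\Box u|_7\lesssim\frac{\eta^2q^{\delta-1}}s.\tag{11}$$

## 4. The energy grows slowly

Both $ah_F$ and $h_G$ satisfy (5). The first condition in (5) is immediate from (B). In the second, the terms containing $v$ are $O(|v|_2)=O(\eta/t)$. The other terms come from the null forms $P=P_1,P_5$. For these and for $\phi\in\{u,\partial_tu\}$, formula (4) gives

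$$|P^{\alpha\beta\gamma}\omega_\alpha\omega_\beta\partial_\gamma\phi|\lesssim t^{-1}|D\phi|\lesssim\eta/t .$$

For $|I|\le14$, apply Lemma 2 to $Z^Iu$ with $\gamma=0$ and to $Z^Iv$ with $\gamma=\delta$. By (9) and (11),

$$\|e\|_{\Sigma_s}^2\lesssim\varepsilon^2+\eta\int_2^s\|e\|_{\Sigma_\sigma}^2\frac{d\sigma}\sigma .$$

For small $\eta$, Gronwall's inequality yields

$$\|e\|_{\Sigma_s}\lesssim\varepsilon s^{C\eta}\le\varepsilon s^\delta.\tag{12}$$

## 5. Decay of the wave component

Write $F=F_0+F_{\rm mix}$. Here $F_0$ consists of the terms $P_1,A_1$, and $F_{\rm mix}$ consists of the terms $P_3,P_4,A_3,A_4$. Define

$$w=u-\tfrac\lambda2u^2+c^{-2}F_{\rm mix}.$$

Then

$$\Box w=(F_0-\lambda\,\partial^\alpha u\,\partial_\alpha u)+c^{-2}(\Box+c^2)F_{\rm mix}.$$

For $|I|\le11$ put

$$R_I=|Z^I(w-u)|+|DZ^I(w-u)|+s^2|\Box Z^Iw| .$$

Lemma 3(a) for $Z^Iw$, together with (6), gives

$$\mathcal C[Z^Iu](s)\lesssim\varepsilon+\|R_I\|_{\Sigma_2}+\|R_I\|_{\Sigma_s}+\int_2^s\|R_I\|_{\Sigma_\sigma}\frac{d\sigma}\sigma.\tag{13}$$

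We claim that

$$R_I\lesssim\eta\,d,\qquad\text{where}\quad d=e+\rho\,(|u|+|Du|_{11}).\tag{14}$$

**Terms containing only $u$.** These come from $u^2$ and from the null forms $F_0-\lambda\partial^\alpha u\,\partial_\alpha u$. By Lemma 1(a), their contribution to $R_I$ is bounded by a sum of products

$$(|\phi|+|D\phi|)(|\phi'|+|D\phi'|).\tag{15}$$

Each factor is $Z^Ju$ or $\partial Z^Ju$ with $|J|\le11$, and one of them, say $\phi'$, is low. The other satisfies $\rho(|\phi|+|D\phi|)\lesssim d$. For $\phi=Z^Ju$ this follows from the definition of $d$. For $\phi=\partial Z^Ju$ it follows from Lemma 1(b) and (11), since

$$\rho|D\partial Z^Ju|\lesssim\rho|\partial u|_{12}+s|\Box u|_{11}\lesssim e .$$

So (15) is $\lesssim(d/\rho)(\eta q^\delta/s)=\eta q^{\delta-1}d\le\eta d$.

**Mixed terms.** The function $Z^IF_{\rm mix}$ is a constant linear combination of products $\chi=\psi\,\partial_\alpha\phi$. The two lengths are at most 12 and add up to at most 13. Put

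$$U=|\partial\phi|_1+t|\Box\phi|_1,\qquad V=|\psi|_1+t|(\Box+c^2)\psi| .$$

We have

$$(\Box+c^2)\chi=\big((\Box+c^2)\psi\big)\partial_\alpha\phi+\psi\,\partial_\alpha\Box\phi+2\,\partial^\beta\psi\,\partial_\beta\partial_\alpha\phi .$$

The first two terms are $O(UV/t)$. The last is a null form, so by Lemma 1(a) and (b) it is $O(s^{-2}\cdot qV\cdot U)=O(UV/t)$. Hence

$$|\chi|+|D\chi|+s^2|(\Box+c^2)\chi|\lesssim qUV.\tag{16}$$

By (7), (10) and (11), we always have $U\lesssim e/\rho$ and $V\lesssim q^\delta e/\rho$. By (8), (10) and (11),

$$U\lesssim\frac{\eta q^{\delta-1}}s\ \text{ if $\phi$ has length}\le6,\qquad V\lesssim\frac\eta s\ \text{ if $\psi$ has length}\le6.\tag{17}$$

One of these two cases occurs, so $qUV\lesssim(q^{2\delta-1}+1)\eta e\lesssim\eta d$. This proves (14).

**Closing the estimate.** Let

$$Y=\sup_{2\le s\le s_1}s^{-\delta}\sum_{|I|\le11}\mathcal C[Z^Iu](s).$$

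By (B) and (3), $\|\rho u\|_{\Sigma_s}\lesssim\eta s^\delta$. For $1\le|I|\le11$, the function $\rho Z^Iu$ equals $\rho\,\partial Z^Ju$ or $\rho LZ^Ju$ with $|J|\le10$. Its norm is therefore bounded by $\|e\|_{\Sigma_s}$ or by $Ys^\delta$. Now (6) and (12) give $\|d\|_{\Sigma_s}\lesssim(Y+\eta)s^\delta$.

By (13) and (14), $Y\lesssim\varepsilon+\eta(Y+\eta)$, so $Y\lesssim\varepsilon+\eta^2$. Lemma 3(b), applied to $Z^Iu$ for $|I|\le8$, yields

$$|u|+|Du|_8\lesssim(\varepsilon+\eta^2)\,q^\delta/s.\tag{18}$$

## 6. Decay of the Klein–Gordon component

Lemma 1(d), (10) and (12) give the rough bounds

$$t|v|_{12}\lesssim\varepsilon s^{2\delta},\qquad t|G|_{10}\lesssim\varepsilon s^{2\delta-1}.\tag{19}$$

Fix a ray $x/t=\text{const}$ and parametrize it by $s\in[2,s_1]$. Along it $\rho$ is constant, and a prime denotes $d/ds$. With $S=t\partial_t+x^a\partial_a=s\,d/ds$ and $\Omega=(x^1L_2-x^2L_1)/t$, we have the identity

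$$s^2\Box=S^2+S-(L_1^2+L_2^2-\Omega^2).$$

So for $|I|\le10$ the function $y_I=tZ^Iv$ satisfies

$$y_I''+c^2y_I=tZ^IG+ts^{-2}(L_1^2+L_2^2-\Omega^2)Z^Iv=tZ^IG+O(\varepsilon s^{2\delta-2}).$$

Put $z_I=\mathrm e^{-ics}(y_I'+icy_I)$. Then

$$y_I=c^{-1}\operatorname{Im}(\mathrm e^{ics}z_I),\qquad z_I'=\mathrm e^{-ics}\,tZ^IG+O(\varepsilon s^{2\delta-2}),\qquad|z_I(2)|\lesssim\varepsilon.\tag{20}$$

By (19) and integration,

$$|z_I|+s|z_I'|\lesssim\varepsilon s^{2\delta}\qquad(|I|\le10).\tag{21}$$

Now let $|I|\le8$. We integrate (20) more carefully.

**Terms of types (i)–(iv).** Since $G$ contains no second derivatives of $u$, every factor $\phi$ or $\phi'$ in $Z^IG$ is low. In type (ii), $\psi$ has length at most 9, so $|D\psi|\lesssim\varepsilon qs^{2\delta}/t$ by (19). In type (iii), $\psi$ has length at most 8, so $|\psi|\le\eta/t$ by (B). After multiplication by $t$, all these terms are therefore

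$$O\big(\eta^2s^{3\delta-2}+\eta^2q^{\delta-1}s^{-1}\big).$$

They vanish unless $q\ge1$, and $ds/s=dq/q$ along the ray. So their integral is $O(\eta^2)$.

**Terms of type (v).** Their contribution to $z_I'$ is a constant linear combination of terms $\mathrm e^{-ics}\,t^{-1}y_Jy_{J'}$ with $|J|,|J'|\le10$. Insert the first formula of (20) and $t^{-1}=\rho/s$. By (21), we obtain a sum of terms

$$\mathrm e^{incs}\,b(s),\qquad n\in\{1,-1,-3\},\qquad|b|+s|b'|\lesssim\varepsilon^2s^{4\delta-1}.$$

Since $n\ne0$ and $4\delta<1$,

$$\int_2^s\mathrm e^{inc\sigma}b\,d\sigma=\Big[\frac{\mathrm e^{inc\sigma}b}{inc}\Big]_2^s-\int_2^s\frac{\mathrm e^{inc\sigma}b'}{inc}\,d\sigma=O(\varepsilon^2).$$

Thus $|z_I|\lesssim\varepsilon+\eta^2$ for $|I|\le8$, uniformly over all rays. Hence

$$|v|_8\lesssim(\varepsilon+\eta^2)/t.\tag{22}$$

## 7. End of the proof

By (18) and (22), assumption (B) implies the same bounds with $C_*(\varepsilon+\eta^2)$ in place of $\eta$, where $C_*$ depends only on the system. Take $\eta=\Lambda\varepsilon$, with $\Lambda\ge\max(1,4C_*)$ so large that (B) holds strictly on $\Sigma_2$. Then take $\varepsilon_0\le\Lambda^{-2}$ so small that the smallness conditions on $\eta$ above are met.

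With these choices, (B) implies (B) with $\eta/2$ in place of $\eta$. By continuity, (B) holds as long as the solution exists. The continuation criterion is satisfied because of (12) and (5); the latter gives $g(\omega,\omega)\ge\rho^2/2$ for both equations. So the solution is global, and $|v|\lesssim\varepsilon/t$.

It remains to replace the exponent $\delta=1/5$ in (18) by an arbitrary $\kappa\in(0,1)$. For $|I|\le3$, every factor in (15) and (16) has length at most 4. So (8) and (17) give

$$R_I\lesssim\varepsilon^2q^{2\delta}s^{-2}=\varepsilon^2q^{2\delta-1}/t .$$

By (3), $\|R_I\|_{\Sigma_s}\lesssim\varepsilon^2$. Then (13) gives

$$\mathcal C[Z^Iu](s)\lesssim\varepsilon\log s\lesssim_\kappa\varepsilon s^\kappa\qquad(|I|\le3).$$

By Lemma 3(b),

$$|u|+q|\partial u|\lesssim_\kappa\varepsilon q^\kappa/s=\varepsilon\,t^{-1/2}q^{-1/2+\kappa}.$$

Since $q\simeq1+|t-r|$ in $\mathcal K$, this is (2) for $s\ge2$. The rest of the support lies in $2\le t\le3$, where (2) follows from the local theory. ∎

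## References

[A] S. Alinhac, *The null condition for quasilinear wave equations in two space dimensions I*, Invent. Math. 145 (2001), 597–618.

[DFX] J.-M. Delort, D. Fang, R. Xue, *Global existence of small solutions for quadratic quasilinear Klein–Gordon systems in two space dimensions*, J. Funct. Anal. 211 (2004), 288–323.

[D1] S. Dong, *Global solution to the wave and Klein–Gordon system under null condition in dimension two*, arXiv:2005.04767.

[D2] S. Dong, *Asymptotic behavior of the solution to the Klein–Gordon–Zakharov model in dimension two*, arXiv:2006.04443.

[DW] S. Dong, Z. Wyatt, *Two dimensional wave–Klein–Gordon equations with semilinear nonlinearities*, arXiv:2011.11990.

[H] L. Hörmander, *Lectures on Nonlinear Hyperbolic Differential Equations*, Springer, 1997.

[Ka] S. Katayama, *Global existence for coupled systems of nonlinear wave and Klein–Gordon equations in three space dimensions*, Math. Z. 270 (2012), 487–513.

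[Kl] S. Klainerman, *Global existence of small amplitude solutions to nonlinear Klein–Gordon equations in four space-time dimensions*, Comm. Pure Appl. Math. 38 (1985), 631–641.

[LM] P. G. LeFloch, Y. Ma, *The Hyperboloidal Foliation Method*, World Scientific, 2015; arXiv:1411.4910.

[M1] Y. Ma, *Global solutions of nonlinear wave-Klein-Gordon system in two spatial dimensions: weak coupling case*, arXiv:1907.03516.

[M2] Y. Ma, *Global solutions of nonlinear wave-Klein-Gordon system in two spatial dimensions: a prototype of strong coupling case*, arXiv:2008.10023.

[MH] Y. Ma, H. Huang, *A conformal-type energy inequality on hyperboloids and its application to quasi-linear wave equation in $\mathbb R^{3+1}$*, arXiv:1711.00498.

[Sh] J. Shatah, *Normal forms and quadratic nonlinear Klein–Gordon equations*, Comm. Pure Appl. Math. 38 (1985), 685–696.

[St] A. Stingo, *Global existence of small amplitude solutions for a model quadratic quasi-linear coupled wave-Klein-Gordon system in two space dimension, with mildly decaying Cauchy data*, arXiv:1810.10235.

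[W] W. W. Y. Wong, *Small data global existence and decay for two dimensional wave maps*, arXiv:1712.07684.

[Z] Q. Zhang, *Global solutions to quasilinear wave-Klein-Gordon systems in two space dimensions*, arXiv:2312.03287.
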